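\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Remark}[Definition]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\Crev}{\mathcal C^{\mathrm{rev}}}
\newcommand{\Mop}{\mathcal M^{\mathrm{opp}}}
\newcommand{\Mr}{\widehat{\mathcal M}^{\otimes}}
\newcommand{\Ml}{\widehat{\mathcal M}^{\odot}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\coHom}{\underline{\mathrm{coHom}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\act}{\mathbin{\vartriangleright}}
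\newcommand{\bact}{\mathbin{\blacktriangleright}}
\newcommand{\moD}{\mathrm{mod}\text{-}}
\newcommand{\comoD}{\mathrm{comod}\text{-}}
\newcommand{\ra}{^{\mathrm{r.a.}}}
\newcommand{\la}{^{\mathrm{l.a.}}}
\newcommand{\rt}{^{\mathrm r}}
\newcommand{\lt}{^{\mathrm l}}

\begin{document}

\begin{center}
{\bf\Large Serre pairs in Grothendieck-Verdier module categories}\\[1.2em]
Claude. Autonomous unpublished manuscript
\end{center}

\vskip 2em

\noindent{\sc Abstract}\\[3pt]
Fuchs, Schaumann, Schweigert and Wood have shown that a module category over a
Grothendieck-Verdier category has two subcategories of admissible objects which are
equivalent via a relative Serre functor, that fixed points of this functor yield
Frobenius algebras, and that admissible generators present the module category as a
category of modules. We give a short, self-contained proof. It rests on the fact that an
object is admissible precisely if it has a trace for which all composition pairings are
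perfect. This condition is self-dual, so that weak module structures for the two tensor
products never have to be compared. The Frobenius relations are obtained as transposes
of associativity, without any pentagon identity for the distributors.

\tableofcontents

\section{Introduction}

Serre duality identifies the dual of a morphism space with another morphism space. In a
module category $\M$ over a monoidal category $\C$ one can replace morphism spaces by
internal Homs $[m,n]\in\C$, and the linear dual by a duality of $\C$. For exact module
categories over finite tensor categories this leads to relative Serre functors
\cite{FSS}, which in turn are a source of Frobenius algebras \cite{Sh}.

Many monoidal categories are not rigid, but still have a dualizing object $K$, and with
it an anti-equivalence $G$. They are known as star-autonomous \cite{Ba} or
Grothendieck-Verdier (GV) categories \cite{BD}. Such a category has a second tensor
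product $\odot$, which is linked to $\otimes$ by distributors that need not be
invertible. Fuchs, Schaumann, Schweigert and Wood \cite{FSSW} attach to a module
category $\M$ over a GV-category two full subcategories $\Mr$ and $\Ml$ of
\emph{admissible} objects, one for each tensor product. Their main result has three
parts.\footnote{Numbers refer to the arXiv version of May 2024. Part (A) is Theorem 5.7
with Corollary 5.5, part (B) is Theorem 5.20, and part (C) is Proposition 4.25 with
Theorem 4.30.}
\begin{itemize}
\item[(A)] There is an equivalence $S\colon\Mr\to\Ml$ with $[n,Sm]\cong G[m,n]$.
\item[(B)] Every isomorphism $m\to Sm$ makes $A_m:=[m,m]$ a GV-Frobenius algebra.
\item[(C)] For $\C$ and $\M$ finite abelian, $[m,-]\colon\M\to\moD A_m$ is an
equivalence of module categories if and only if $m$ is a $\C$-generator in $\Mr$. The
dual statement holds for $\Ml$ and comodules.
\end{itemize}
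The two notions of admissibility refer to different actions. To relate them,
\cite{FSSW} constructs a biequivalence between lax module functors for one action and
oplax module functors for the other, two ways of transporting such structures along
adjunctions, and a comparison of these constructions. The coproduct in (B) is then
treated with snake and pentagon identities for the distributors.

In this paper we prove (A), (B) and (C) without these tools. We call $(m,s)$ a
\emph{Serre pair} with trace $t\colon[m,s]\to K$ if
\begin{equation}
[n,s]\otimes[m,n]\longrightarrow[m,s]\xrightarrow{~t~}K
\end{equation}
is a perfect pairing for every $n$. Proposition \ref{prop:key} shows, with a single
commuting square, that $\Mr$ consists of the first members of Serre pairs. Passing to
the opposite category exchanges the two members, so $\Ml$ consists of the second ones.
Part (A) now follows from the Yoneda lemma (Theorem \ref{thm:A}), and the case $n=m$
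gives the Frobenius form in (B). The associated coproduct is the dual of the product.
Both of its transposes are again the product, which turns each Frobenius relation into
the associative law (Proposition \ref{prop:Frob} and Theorem \ref{thm:B}). Part (C)
takes one coequalizer computation and needs no finiteness (Theorem \ref{thm:C}).
In \cite{FSSW} one consequence of (C) is also stated for non-abelian $\M$. In that
generality it needs an amendment, which we supply in Proposition \ref{prop:mod} and
Remark \ref{rem:scope}.

Several of the ideas have precursors. The description of linear Serre functors by
traces and non-degenerate pairings goes back to Reiten and Van den Bergh
\cite[Sect.\,I.1]{RV}. Chen \cite{Ch} treats the partially defined case, including the
equivalence between domain and range, and Grant \cite{Gr} treats enrichment in pivotal
categories. For rigid $\C$, the relation between Serre functors and exactness is in
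\cite{FSS}, and the internal trace and its use for (B) are due to Shimizu \cite{Sh}.
Perfect pairings with values in a dualizing object are used in \cite{LS} to study
endomorphism monoids in the symmetric case. Descriptions of Frobenius algebras by forms
and by coproducts are compared in \cite{St,Eg,FSSW,DS} and, for functors, in \cite{De}.
Our proof of (C) is the argument behind Beck's monadicity theorem, written out in the
case at hand. Its use for module categories is well established \cite{BBJ,SZ}, and we
claim no novelty for it. Our contributions are the observation that, without any
rigidity, perfectness \emph{implies} admissibility, the resulting proof of (A) and (B),
and the direct verification of the Frobenius relations. The proofs use only elementary
facts about adjunctions \cite{ML}; in particular, no result of \cite{FSSW} is assumed.


\section{Preliminaries}

Categories are arbitrary unless stated otherwise. In the linear case all the functors
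and bijections constructed below are linear. We suppress the associativity and unit
constraints of monoidal and module categories.

\subsection{GV-categories and perfect pairings}

\begin{Definition}
A \emph{GV-category} is a monoidal category $(\C,\otimes,1)$ with an object $K$, an
anti-equivalence $G$ of $\C$, and bijections $\Hom(x\otimes y,K)\cong\Hom(x,Gy)$ that
are natural in $x$ and $y$.
\end{Definition}

We fix an adjoint quasi-inverse $G^{-1}$ and suppress the unit and counit. Thus
\begin{equation}\label{eq:GV}
\Hom(x,Gy)\cong\Hom(x\otimes y,K)\cong\Hom(y,G^{-1}x)\,,
\end{equation}
and in particular $G1\cong K\cong G^{-1}1$. A pairing $\kappa\colon x\otimes y\to K$
corresponds to morphisms $\kappa^\sharp\colon x\to Gy$ and
$\kappa^\flat=G^{-1}(\kappa^\sharp)\colon y\to G^{-1}x$. We call $\kappa$
\emph{perfect} if one, and hence each, of them is invertible. By the Yoneda lemma, each
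of the following two conditions is equivalent to perfectness:
\begin{equation}\label{eq:perfect}
\begin{aligned}
\Hom(u,x)&\to\Hom(u\otimes y,K)\,,&f&\mapsto\kappa\circ(f\otimes\id)\,,
 &&\text{is bijective for all }u\,;\\
\Hom(u,y)&\to\Hom(x\otimes u,K)\,,&f&\mapsto\kappa\circ(\id\otimes f)\,,
 &&\text{is bijective for all }u\,.
\end{aligned}
\end{equation}
The category $\Crev$ with reversed tensor product is a GV-category with the same $K$,
with duality $G^{-1}$, and with the same perfect pairings.

The second tensor product is $x\odot y:=G^{-1}(Gy\otimes Gx)$, with unit $K$. Its
constraints are, by definition, those for which $G$ is a monoidal equivalence
\begin{equation}\label{eq:Gmon}
G\colon\quad(\C^{\mathrm{opp}},\odot,K)\xrightarrow{~\simeq~}\Crev .
\end{equation}

\subsection{GV-module categories and admissible objects}

\begin{Definition}
A \emph{GV-module category} over $\C$ is a left module category $(\M,\act)$ in which
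every functor $c\act-$ has a right adjoint $H_c$ and every functor $-\act m$ has a right
adjoint $Y_m=[m,-]$, the \emph{internal Hom}.
\end{Definition}

From now on $\M$ is a GV-module category over a GV-category $\C$. We denote the natural
bijections
\begin{equation}\label{eq:adj}
\Hom(c,[m,n])\cong\Hom(c\act m,n)\cong\Hom(m,H_cn)
\end{equation}
by $f\mapsto\hat f\mapsto\check f$. We call $\hat f$ the transpose of $f$, and write
$\ev\colon[m,n]\act m\to n$ for the transpose of the identity. The composition
$\mu\colon[n,l]\otimes[m,n]\to[m,l]$ is defined by requiring that
\begin{equation}\label{eq:mu}
\mu\circ(g\otimes f)\quad\text{has the transpose}\quad\hat g\circ(d\act\hat f)
\end{equation}
for $f\colon c\to[m,n]$ and $g\colon d\to[n,l]$. It is associative and unital, so that
$A_m=[m,m]$ is an algebra. Composition with a morphism $h$ of $\M$, which is the case
$c=1$ or $d=1$, is $[h,l]$ or $[m,h]$. By associativity, $\mu$ is therefore natural in
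$m$ and $l$ and dinatural in $n$.

The functor $Y_m$ is a lax module functor via
\begin{equation}
\gamma_{c,n}\colon\ c\otimes[m,n]\to[m,c\act n]\,,\qquad\hat\gamma_{c,n}=c\act\ev\,.
\end{equation}
For every $f\colon c\to[n,l]$ we have
\begin{equation}\label{eq:mugamma}
\mu\circ(f\otimes\id_{[m,n]})=[m,\hat f\,]\circ\gamma_{c,n}\,,
\end{equation}
since both sides have the transpose $\hat f\circ(c\act\ev)$.

Uniqueness of adjoints gives coherent isomorphisms $H_cH_d\cong H_{d\otimes c}$ and
$H_1\cong\id$. Hence $x\bact n:=H_{Gx}n$ is an action of $(\C,\odot)$ on $\M$. By
\eqref{eq:adj}, the functor $-\bact s$ has the left adjoint
\begin{equation}
W_s=\coHom(s,-):=G^{-1}[-,s]\,.
\end{equation}
Applying $x\bact-$ to the unit $n\to W_s(n)\bact s$ and transposing, one obtains an
oplax module structure $W_s(x\bact n)\to x\odot W_s(n)$.

\begin{Definition}[{\cite[Def.\,4.23]{FSSW}}]
An object $m$ is \emph{$\otimes$-admissible} if all $\gamma_{c,n}$ are invertible and
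$Y_m$ has a right adjoint. An object $s$ is \emph{$\odot$-admissible} if the oplax
structure of $W_s$ is invertible and $W_s$ has a left adjoint. The corresponding full
subcategories of $\M$ are denoted by $\Mr$ and $\Ml$.
\end{Definition}

The two notions are instances of one another:

\begin{Lemma}\label{lem:opp}
The functors $H_c$ make $\Mop$ a GV-module category over $\Crev$. Its internal Hom from
$n$ to $m$ is $[m,n]$, and its composition is $\mu$. An object is $\odot$-admissible in
$\M$ if and only if it is $\otimes$-admissible in $\Mop$.
\end{Lemma}

\begin{proof}
Read in $\Mop$, the bijections \eqref{eq:adj} provide both required right adjoints. The
adjunctions for $d$ and for $c$ send $\hat g\circ(d\act\hat f)$ first to
$\check g\circ\hat f$ and then to $H_c(\check g)\circ\check f$. The latter is the
expression \eqref{eq:mu} formed in $\Mop$, so the compositions agree. Finally, the
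equivalence \eqref{eq:Gmon} turns $\bact$ into the action on $\Mop$, the functor $W_s$
into the internal Hom functor $[-,s]$ of $\Mop$, and the unit $n\to W_s(n)\bact s$ into
its evaluation. It therefore turns the definition of the oplax structure into that of
$\gamma$, and a left adjoint of $W_s$ into a right adjoint of $[-,s]$.
\end{proof}


\section{Serre pairs and relative Serre functors}

\subsection{Admissible objects as members of Serre pairs}

\begin{Definition}
A \emph{Serre pair} $(m,s,t)$ consists of objects $m,s\in\M$ and a \emph{trace}
$t\colon[m,s]\to K$ such that for every $n\in\M$ the pairing
\begin{equation}
\kappa_n:=t\circ\mu\colon\quad[n,s]\otimes[m,n]\longrightarrow K
\end{equation}
is perfect.
\end{Definition}

By Lemma \ref{lem:opp}, $(m,s,t)$ is a Serre pair in $\M$ if and only if $(s,m,t)$ is
one in $\Mop$. Since $\mu$ is dinatural, the isomorphisms
$\kappa_n^\sharp\colon[n,s]\to G[m,n]$ are natural in $n$. Taking $u=1$ in
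\eqref{eq:perfect} gives two bijections
\begin{equation}\label{eq:rep}
\begin{aligned}
\Hom(n,s)&\xrightarrow{~\cong~}\Hom([m,n],K)\,,&h&\mapsto t\circ[m,h]\,,\\
\Hom(m,n)&\xrightarrow{~\cong~}\Hom([n,s],K)\,,&h&\mapsto t\circ[h,s]\,.
\end{aligned}
\end{equation}

\begin{Proposition}\label{prop:key}
\leavevmode
\begin{enumerate}
\item An object $m$ lies in $\Mr$ if and only if it is the first member of a Serre pair.
One can then take $s=Y_m\ra(K)$, with $t$ the counit of the adjunction.
\item An object $s$ lies in $\Ml$ if and only if it is the second member of a Serre
pair. One can then take $m=W_s\la(1)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $m\in\Mr$, and choose $s$ and $t$ as stated. By \eqref{eq:mugamma}, the map
$f\mapsto\kappa_n\circ(f\otimes\id)$ is the composite
\begin{equation}
\Hom(c,[n,s])\cong\Hom(c\act n,s)\cong\Hom([m,c\act n],K)
\xrightarrow{~\gamma_{c,n}^*~}\Hom(c\otimes[m,n],K)
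\end{equation}
of two adjunctions and precomposition with an isomorphism. Hence $\kappa_n$ is perfect.

Conversely, let $(m,s,t)$ be a Serre pair. The natural bijections
\begin{equation}
\Hom([m,n],x)\cong\Hom(Gx,G[m,n])\cong\Hom(Gx,[n,s])\cong\Hom(n,x\bact s)
\end{equation}
show that $Y_m$ has a right adjoint. For $c,d\in\C$ consider the square
\begin{equation}\label{eq:square}
\begin{tikzcd}[column sep=5em,row sep=2.4em]
\Hom(d,[c\act n,s])\ar{r}{f\,\mapsto\,f'}\ar{d}[swap]{\cong}
&\Hom(d\otimes c,[n,s])\ar{d}{\cong}\\
\Hom(d\otimes[m,c\act n],K)\ar{r}{(\id\otimes\gamma_{c,n})^*}
&\Hom(d\otimes c\otimes[m,n],K)
\end{tikzcd}
\end{equation}
The vertical arrows are the bijections \eqref{eq:perfect} for $\kappa_{c\act n}$ and
$\kappa_n$. The top arrow is the bijection for which $f$ and $f'$ have the same
transpose $\hat f\colon d\act c\act n\to s$. The square commutes, because
$\mu\circ(f\otimes\gamma_{c,n})$ and $\mu\circ(f'\otimes\id)$ both have the transpose
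$\hat f\circ(d\act c\act\ev)$. Thus the bottom arrow is bijective for all $d$. By
\eqref{eq:GV} this arrow is $\Hom(d,G\gamma_{c,n})$. Hence $G\gamma_{c,n}$ is
invertible, and so is $\gamma_{c,n}$. This proves part 1.

Part 2 is part 1 for $\Mop$. The right adjoint of $[-,s]=GW_s$ on $\Mop$ takes the value
$W_s\la(G^{-1}K)\cong W_s\la(1)$ at $K$.
\end{proof}

\subsection{The Serre equivalence}

For $m\in\Mr$ and $s\in\Ml$ we set $Sm:=Y_m\ra(K)$ and $\widetilde Ss:=W_s\la(1)$. We
write $\tr_m\colon[m,Sm]\to K$ for the counit.

\begin{Theorem}\label{thm:A}
These assignments extend to mutually quasi-inverse equivalences
\begin{equation}
S\colon\ \Mr\xrightarrow{~\simeq~}\Ml\qquad\text{and}\qquad
\widetilde S\colon\ \Ml\xrightarrow{~\simeq~}\Mr ,
\end{equation}
and there are isomorphisms
\begin{equation}\label{eq:Serre}
[n,Sm]\cong G[m,n]\qquad\text{and}\qquad[\widetilde Ss,n]\cong G^{-1}[n,s]
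\end{equation}
that are natural in $n\in\M$, $m\in\Mr$ and $s\in\Ml$.
\end{Theorem}

\begin{proof}
By Proposition \ref{prop:key}, $(m,Sm)$ and $(\widetilde Ss,s)$ are Serre pairs. By the
same proposition, it follows that $Sm\in\Ml$ and $\widetilde Ss\in\Mr$. According to
\eqref{eq:rep}, these objects represent $\Hom([m,-],K)$ and $\Hom([-,s],K)$. The Yoneda
lemma thus makes $S$ and $\widetilde S$ functors, in such a way that
\begin{equation}
\Hom(\widetilde Ss,m)\cong\Hom([m,s],K)\cong\Hom(s,Sm)
\end{equation}
is an adjunction. Explicitly, for $f\colon m\to m'$ the morphism $Sf$ is determined by
\begin{equation}\label{eq:Sf}
\tr_{m'}\circ[m',Sf]=\tr_m\circ[f,Sm]\ \in\,\Hom([m',Sm],K)\,.
\end{equation}
The two sides are the images of $Sf$ and of $f$ under bijections of the form
\eqref{eq:rep}. Hence $S$ is fully faithful, and dually so is $\widetilde S$. An
adjunction between fully faithful functors is an equivalence.

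The isomorphisms \eqref{eq:Serre} are $\kappa_n^\sharp$ for $(m,Sm)$ and
$\kappa_n^\flat$ for $(\widetilde Ss,s)$. Naturality in $m$ follows by precomposing
\eqref{eq:Sf} with $\mu\colon[n,Sm]\otimes[m',n]\to[m',Sm]$, and naturality in $s$ is
dual.
\end{proof}

\begin{Remark}
These are the functors and the trace of \cite{FSSW}. Indeed, the top row of
\eqref{eq:square} is the Yoneda description of the $\act$-module structure of $W_s$, so
the square says that $\kappa^\flat\colon[m,-]\to\coHom(Sm,-)$ is an isomorphism of
module functors. Also, composing $\kappa_m^\sharp$ with the dual of the unit
$1\to[m,m]$ gives $\tr_m$. The second formula in \eqref{eq:Serre} is the isomorphism
$[\widetilde Ss,-]\cong\coHom(s,-)$ of \cite[Lemma\,5.4]{FSSW}; in Corollary 5.5 there,
it is printed with $G$ in place of $G^{-1}$.
\end{Remark}


\section{Frobenius algebras}

\subsection{Transposes and distributors}

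Let $e_x\colon Gx\otimes x\to K$ and $e'_y\colon y\otimes G^{-1}y\to K$ be the perfect
pairings that correspond to identities under \eqref{eq:GV}. A morphism
$f\colon u\to x\odot y$ is equivalent to its dual $Gf\colon Gy\otimes Gx\to Gu$. By
\eqref{eq:perfect} it is also equivalent to either of the \emph{transposes}
$f\rt\colon Gx\otimes u\to y$ and $f\lt\colon u\otimes G^{-1}y\to x$ defined by
\begin{align}
e_u\circ(Gf\otimes\id_u)&=e_y\circ(\id_{Gy}\otimes f\rt)\,,\label{eq:r}\\
e'_y\circ(f\rt\otimes\id_{G^{-1}y})&=e_x\circ(\id_{Gx}\otimes f\lt)\,.\label{eq:l}
\end{align}
The bijections $f\mapsto f\rt$ and $f\mapsto f\lt$ are natural in $u$, $x$ and $y$. The
\emph{distributors} \cite{CS}
\begin{equation}
\delta\rt\colon\ (x\odot y)\otimes z\to x\odot(y\otimes z)\qquad\text{and}\qquad
\delta\lt\colon\ x\otimes(y\odot z)\to(x\otimes y)\odot z
\end{equation}
are given by $(\delta\rt)\rt=(\id_{x\odot y})\rt\otimes\id_z$ and
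$(\delta\lt)\lt=\id_x\otimes(\id_{y\odot z})\lt$. By naturality, for composable
morphisms $f$ and $h$ we thus have
\begin{equation}\label{eq:dist}
\begin{aligned}
\big((\id\odot h)\circ\delta\rt\circ(f\otimes\id)\big)\rt&=h\circ(f\rt\otimes\id)\,,\\
\big((h\odot\id)\circ\delta\lt\circ(\id\otimes f)\big)\lt&=h\circ(\id\otimes f\lt)\,.
\end{aligned}
\end{equation}
This is all that we will need to know about the distributors.

\begin{Remark}
In \cite{FSSW}, $\delta\rt$ is given by the same formula, while $\delta\lt$ is
introduced as $(b\odot\id_z)\rt$, where $b\colon y\to G^{-1}x\odot(x\otimes y)$
satisfies $b\rt=\id$. The two descriptions agree. To see this, put $w=x\otimes y$ and
$v=y\odot z$. Then \eqref{eq:r} gives $e_y\circ(Gb\otimes\id)=e_w$ and, applied twice,
$(\delta\lt)\rt=(\id_v)\rt\circ(Gb\otimes\id_v)$. Inserting this in \eqref{eq:l} yields
\[
e_w\circ(\id\otimes(\delta\lt)\lt)=e_y\circ(Gb\otimes(\id_v)\lt)
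=e_w\circ(\id\otimes\id_x\otimes(\id_v)\lt)\,.
\]
\end{Remark}

\subsection{Frobenius algebras from Serre fixed points}

\begin{Definition}
Let $(A,\mu,\eta)$ be an algebra in $(\C,\otimes)$. A \emph{Frobenius form} on $A$ is a
morphism $\lambda\colon A\to K$ for which $\lambda\circ\mu$ is perfect. A
\emph{GV-Frobenius structure} on $A$ is a coalgebra structure $(\Delta,\varepsilon)$ in
$(\C,\odot)$ such that
\begin{equation}\label{eq:Frob}
(\id\odot\mu)\circ\delta\rt\circ(\Delta\otimes\id)=\Delta\circ\mu
=(\mu\odot\id)\circ\delta\lt\circ(\id\otimes\Delta)\,.
\end{equation}
\end{Definition}

\begin{Proposition}\label{prop:Frob}
Every Frobenius form $\lambda$ on an algebra $A$ is the counit of a GV-Frobenius
structure on $A$.
\end{Proposition}

\begin{proof}
Put $\kappa=\lambda\circ\mu$, so that
$\kappa\circ(\mu\otimes\id)=\kappa\circ(\id\otimes\mu)$. The isomorphisms
$\Psi=\kappa^\sharp\colon A\to GA$ and $\Psi'=\kappa^\flat\colon A\to G^{-1}A$ satisfy
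$e_A\circ(\Psi\otimes\id)=\kappa=e'_A\circ(\id\otimes\Psi')$. Transport the algebra
structure to $GA$ along $\Psi$. Since \eqref{eq:Gmon} is a monoidal equivalence, the
result is the dual of a coalgebra structure $(\Delta,\varepsilon)$ on $A$:
\begin{equation}
G\Delta\circ(\Psi\otimes\Psi)=\Psi\circ\mu\,,\qquad G\varepsilon=\Psi\circ\eta\,.
\end{equation}
Its counit is
$\varepsilon=e_A\circ(G\varepsilon\otimes\id)=\kappa\circ(\eta\otimes\id)=\lambda$. We
claim that
\begin{equation}\label{eq:Delta}
\Delta\rt\circ(\Psi\otimes\id)=\mu=\Delta\lt\circ(\id\otimes\Psi')\,.
\end{equation}
Precomposing \eqref{eq:r} for $f=\Delta$ with $\Psi\otimes\Psi\otimes\id$ gives
\[
\kappa\circ(\mu\otimes\id)=\kappa\circ\big(\id\otimes(\Delta\rt\circ(\Psi\otimes\id))\big)\,.
\]
The left hand side equals $\kappa\circ(\id\otimes\mu)$ and $\kappa$ is perfect, which
proves the first equality. With this in hand, precomposing \eqref{eq:l} with
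$\Psi\otimes\id\otimes\Psi'$ gives
\[
\kappa\circ(\mu\otimes\id)=\kappa\circ\big(\id\otimes(\Delta\lt\circ(\id\otimes\Psi'))\big)\,,
\]
and the second equality follows in the same way.

Now apply the bijection $f\mapsto f\rt\circ(\Psi\otimes\id\otimes\id)$ to the first
equation in \eqref{eq:Frob}, and the bijection
$f\mapsto f\lt\circ(\id\otimes\id\otimes\Psi')$ to the second. By \eqref{eq:dist} and
\eqref{eq:Delta}, each of them becomes
$\mu\circ(\mu\otimes\id)=\mu\circ(\id\otimes\mu)$.
\end{proof}

\begin{Theorem}\label{thm:B}
Let $m\in\Mr$ and let $p\colon m\to Sm$ be an isomorphism. Then
$\lambda=\tr_m\circ[m,p]$ is a Frobenius form on $A_m=[m,m]$, and $A_m$ is a
GV-Frobenius algebra with counit $\lambda$.
\end{Theorem}

\begin{proof}
The pairing $\lambda\circ\mu=\kappa_m\circ([m,p]\otimes\id)$ is perfect, because
$\kappa_m$ is perfect and $[m,p]$ is invertible. Proposition \ref{prop:Frob} applies.
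\end{proof}


\section{Categories of modules}

For an algebra $A$, the category $\moD A$ of right $A$-modules is a left $\C$-module
category. We call $\M$ \emph{algebraic} if it is equivalent to a module category of
this form. For any module $(X,\rho)$ the diagram
\begin{equation}\label{eq:split}
\begin{tikzcd}[column sep=3.5em]
X\otimes A\otimes A\ar[shift left]{r}{\rho\otimes\id}
\ar[shift right]{r}[swap]{\id\otimes\mu}&X\otimes A\ar{r}{\rho}&X
\end{tikzcd}
\end{equation}
is a coequalizer both in $\C$, where it is split by the unit, and in $\moD A$.

Let now $m\in\M$ and $A=A_m$. Composition makes each $[m,n]$ a right $A$-module, and
$\gamma_{c,n}$ is $A$-linear by \eqref{eq:mugamma} with $\hat f=\id$. So $Y_m$ lifts to
a lax module functor $F_m\colon\M\to\moD A$. We write $q\colon X\act m\to X\otimes_Am$
for the coequalizer, if it exists, of
\begin{equation}\label{eq:pair}
\rho\act m\,,\ X\act\ev\colon\quad X\act A\act m\rightrightarrows X\act m\,.
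\end{equation}

\begin{Proposition}\label{prop:mod}
The functor $F_m$ is an equivalence of module categories if and only if $m\in\Mr$, the
functor $Y_m$ reflects isomorphisms, and $X\otimes_Am$ exists for every $X\in\moD A$.
Moreover, $\M$ is algebraic if and only if it contains such an object $m$.
\end{Proposition}

\begin{proof}
Assume the three conditions. By \eqref{eq:mu}, a morphism $f\colon X\to[m,n]$ is
$A$-linear precisely if $\hat f$ coequalizes \eqref{eq:pair}. Hence $-\otimes_Am$ is
left adjoint to $F_m$, with unit $\nu$ given by $\hat\nu_X=q$. The functor $Y_m$
preserves coequalizers, and the isomorphisms $\gamma$ identify the image of
\eqref{eq:pair} under $Y_m$ with the parallel pair in \eqref{eq:split}. Therefore
\begin{equation}
[m,q]\circ\gamma_{X,m}=\mu\circ(\nu_X\otimes\id)=\nu_X\circ\rho
\end{equation}
is a coequalizer of that pair; here we used \eqref{eq:mugamma} and the linearity of
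$\nu_X$. Since $\rho$ is one as well, $\nu_X$ is invertible. By a triangle identity,
$F_m$ then sends the counit to an isomorphism, so the counit is invertible too. Thus
$F_m$ is an equivalence, and it is a strong module functor via $\gamma$.

Conversely, suppose that $\M\simeq\moD B$ as module categories and that $m$ corresponds
to the regular module $B$. This includes the case that $F_m$ is such an equivalence,
since $F_m(m)=A$. We may assume that $\M=\moD B$ and $m=B$. The bijections
$\Hom_B(c\otimes B,X)\cong\Hom(c,X)$ show that $Y_B$ is the forgetful functor, with
$\ev=\rho$ and $\gamma=\id$, and that $A_B=B$. This functor reflects isomorphisms, and
$X\otimes_BB$ exists by \eqref{eq:split}. Its right adjoint is coinduction,
$c\mapsto c\odot GB$, where the action on $c\odot GB$ has the transpose
$\id\lt\circ(\id\otimes\mu)$. Indeed, a morphism $h\colon X\to c\odot GB$ is $B$-linear
precisely if $h\lt\colon X\otimes B\to c$ coequalizes the pair in \eqref{eq:split}, and
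such $h\lt$ correspond to morphisms $X\to c$.
\end{proof}

An object $m$ is a \emph{$\C$-generator} if every $n\in\M$ admits an epimorphism
$c\act m\to n$ for some $c\in\C$. Any morphism $c\act m\to n$ factors through $\ev$. So
the condition says that the counit $\ev$ is always epic, that is, that $Y_m$ is faithful
\cite[Sect.\,IV.3]{ML}. Dually, $s$ is a \emph{$\C$-cogenerator} if every $n$ admits a
monomorphism $n\to x\bact s$, that is, if $s$ is a $\Crev$-generator of $\Mop$.

\begin{Theorem}\label{thm:C}
Let $\M$ be an abelian GV-module category over any GV-category $\C$.
\begin{enumerate}
\item The functor $[m,-]\colon\M\to\moD A_m$ is an equivalence of $(\C,\otimes)$-module
categories if and only if $m$ is a $\C$-generator and lies in $\Mr$. In particular, $\M$
is algebraic if and only if $\Mr$ contains a $\C$-generator.
\item The functor $\coHom(s,-)\colon\M\to\comoD\coHom(s,s)$ is an equivalence of
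$(\C,\odot)$-module categories if and only if $s$ is a $\C$-cogenerator and lies in
$\Ml$.
\end{enumerate}
\end{Theorem}

\begin{proof}
An abelian category has coequalizers. A faithful functor reflects monomorphisms and
epimorphisms, so on an abelian category it reflects isomorphisms. Conversely, if $F_m$
is an equivalence, then $Y_m$ is faithful, because the forgetful functor is. Part 1
thus follows from Proposition \ref{prop:mod}. Part 2 is part 1 for $\Mop$, transported
along \eqref{eq:Gmon}, which turns coalgebras and comodules into algebras and modules.
\end{proof}

\begin{Remark}\label{rem:scope}
We comment on the wording of \cite[Thm.\,4.30]{FSSW}.
\begin{enumerate}
\item The criterion for being algebraic is stated there for arbitrary $\M$, though it is
derived from the finite abelian case. The ``only if'' direction is always true, by the
preceding proof, but the ``if'' direction is not. Take $\C=\{0<1\}$ with
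$\otimes=\min$ and $K=0$, acting on the chain $\M=\{0<a<b\}$ by $0\act n=0$ and
$1\act n=n$. Then $[m,n]=1$ if and only if $m\le n$. The object $b$ is admissible, the
right adjoint of $Y_b$ being $0\mapsto a$, $1\mapsto b$. It is a $\C$-generator, since
all morphisms in a poset are epic. But the only algebra in $\C$ is $1$, and $\moD1=\C$
has only two objects. Proposition \ref{prop:mod} is a criterion that holds for all $\M$.
\item The equivalence of $\M$ with $\moD A_m$ has to be understood as the one given by
$F_m$, as it is in \cite[Prop.\,4.25]{FSSW}. For instance, let $\M=\C$ be the category
of finite-dimensional modules over a finite-dimensional commutative algebra $R$ that is
not self-injective. Then $K=R^*$ satisfies $A_K\cong1$, so that $\moD A_K\simeq\M$. But
$Y_K=\Hom_R(K,-)$ is not right exact, so $K$ is not $\otimes$-admissible.
\end{enumerate}
\end{Remark}


\end{document}
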